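# Every weak solution of the porous medium and Hele-Shaw growth systems is Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t\rho-\operatorname{div}(\rho\nabla p)=\rho G$ on $\mathbb R^d$, with $p=\rho^\gamma$ for any $\gamma>0$, or with the Hele-Shaw constraint. The growth rate $G$ is only bounded and measurable, and the initial density is only bounded and integrable. We prove that every weak solution has a unique, almost everywhere invertible flow along $-\nabla p$. Consequently, no weak solution of the multispecies system mixes initially separated species. Jacobs constructed one such solution under regularity and sign conditions, all of which we remove. For finite $\gamma$ we also improve his doubly logarithmic stability estimate to a power of a single logarithm.

## 1. Introduction

Consider the system
$$\partial_t\rho_i-\operatorname{div}(\rho_i\nabla p)=\rho_iG_i,\qquad \rho=\rho_1+\dots+\rho_\ell, \tag{1}$$
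with one of the pressure laws
$$p=\rho^\gamma\quad(0<\gamma<\infty),\qquad\text{or}\qquad \rho\le1,\quad p\ge0,\quad p(1-\rho)=0\quad(\gamma=\infty).\tag{2}$$
In tumour models the growth rates are coupled to a nutrient:
$$G_i=G_i(p,n),\qquad \partial_tn-D\Delta n=-n\sum_ik_i\rho_i,\qquad D>0,\ k_i\ge0.\tag{3}$$

### Previous results

Segregated solutions were constructed in one dimension in [BGHP, CFSS], and away from vacuum in [BHIM]. In higher dimensions with vacuum, weak solutions were constructed in [GPS, PX, LX, J2, D], without information on mixing.

To my knowledge, the best result on flows and mixing in that setting is due to Jacobs [J]. He constructs one solution of (1)–(3) that has forward and backward flows and does not mix. His hypotheses include the following.

- For $1\le\gamma<\infty$: a finite second moment, $\nabla p^0\in L^2$, the Aronson–Bénilan condition $\rho^0(\Delta p^0+G)_-^2\in L^1$, a homeostatic pressure, and bounds on derivatives of $G_i$.
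- For $\gamma=\infty$, in addition: $\rho^0\in\{0,1\}$, a logarithmic nondegeneracy condition on $p^0$, and $\frac12G_i-p\,\partial_pG_i\ge c>0$.

His flows are stable at the rate $(\log\log\frac1\delta)^{-1/2}$ under perturbations of the velocity of size $\delta$.

More recently, Collins, Kim and Munoz [CKM] described the space-time free boundary of Hele-Shaw patches with a positive, spatially Lipschitz source. They note that its regularity is largely open for sign-changing sources. For one-dimensional systems with species-dependent drifts, segregated solutions exist [SS], but other weak solutions with the same data can mix [CJSY, EP]. So constructing one segregated solution does not settle the mixing question.

### Setting

Let $Q=(0,T)\times\mathbb R^d$, and let $G$ be Borel with $|G|\le G_*$. Put $P=\frac{\gamma}{\gamma+1}\rho^{\gamma+1}$ if $\gamma<\infty$, and $P=p$ if $\gamma=\infty$. A *solution* is a nonnegative pair $(\rho,p)$ satisfying (2) and
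$$\rho\in L^\infty(0,T;L^1\cap L^\infty),\qquad P\in L^2(0,T;H^1),\qquad \partial_t\rho=\Delta P+\rho G\ \text{ in }\mathcal D'(Q).\tag{4}$$

The velocity is $b=-\nabla P/\rho$, with $b=0$ where $\rho=0$. One has $b=-\nabla p\in L^2_{\rm loc}$ and $\rho|b|^2\in L^1(Q)$. This is immediate for $\gamma=\infty$ and is checked in §3.1 otherwise. Solutions of continuity equations are always taken narrowly continuous on $[0,T]$, and $\rho_t=\rho(t,\cdot)$.

A *weak solution of* (1) consists of $\rho_i\ge0$ and bounded Borel $G_i$ such that $\partial_t\rho_i+\operatorname{div}(\rho_ib)=\rho_iG_i$, where the sum $\rho$ is a solution with $\rho G=\sum\rho_iG_i$. The $G_i$ may depend on the solution in any way.

Let $I\subset[0,T]$ be a compact interval, and write $e_t(\xi)=\xi(t)$. A finite measure $\eta$ on $C(I;\mathbb R^d)$ is *admissible* if it is concentrated on absolutely continuous integral curves of $b$ and $(e_t)_\#\eta\le K\rho_t$ on $I$ for some $K$.

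### New results

**Theorem 1.** Let $d\ge1$ and $0<\gamma\le\infty$, and let $(\rho,p)$ be any solution. There are Borel maps $X_{s,t}$, for $s,t\in[0,T]$, with the following properties.

(a) *Flow.* For every $s$ and $\rho_s$-a.e. $x$, the curve $t\mapsto X_{s,t}(x)$ is an integral curve of $b$ on $[0,T]$ with $X_{s,s}(x)=x$. For all $r,s,t$ we have $X_{t,r}\circ X_{s,t}=X_{s,r}$ $\rho_s$-a.e., and
$$\rho_t=(X_{s,t})_\#\Big(\rho_s\exp\int_s^tG(\tau,X_{s,\tau})\,d\tau\Big).\tag{5}$$

(b) *Uniqueness.* If $\eta$ is admissible on $I\ni s$, then $\eta$-a.e. curve satisfies $\xi(t)=X_{s,t}(\xi(s))$ on $I$.

(c) *Transport.* If $c,f$ are bounded and $\partial_t(\rho c)+\operatorname{div}(\rho cb)=\rho f$, then
$$c_t\circ X_{s,t}=c_s+\int_s^t(f-cG)(\tau,X_{s,\tau})\,d\tau\qquad\rho_s\text{-a.e.}$$

(d) *No mixing.* For every weak solution of (1), formula (5) holds with $\rho_i,G_i$ in place of $\rho,G$. If $\rho_i\rho_j=0$ a.e. at one time, then $\rho_i\rho_j=0$ a.e. at every time.

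It is suggested in [J, §1.2] that a sign condition is necessary when $\gamma=\infty$, because a growing species would mix into a dying one. Theorem 1 shows that this does not happen for weak solutions.

**Theorem 2.** Let $\gamma<\infty$, and put $L(s)=1+\log(T/s)$.

(a) Let $1<q<2$ and $\beta>(1-\frac1q)\max(1,\frac1\gamma)$. Put
$$H=|D^2p^{1+\beta}|+|\nabla p^{(1+\beta)/2}|^2+|\partial_tp^\beta|.$$
For all $x_0$ and $0<s<T$,
$$\int_s^T\!\!\int_{B_1(x_0)}t^{q-1}H^q\le C\,L(s)^{1-q/2}.\tag{6}$$

(b) Let $s\in I$ and $0\le\bar\rho\le\rho_s$. Let $Y_t$, $t\in I$, be Borel maps, absolutely continuous in $t$, such that
$$Y_s=\mathrm{id},\qquad (Y_t)_\#\bar\rho\le K\,dx,\qquad \int\!\!\int_I|\partial_tY_t-b(t,Y_t)|\,dt\,\bar\rho\,dx\le\delta\le e^{-1}.$$
Then for all $R\ge1$ and $\theta<1/2$,
$$\int_{\{\sup_{t\in I}|X_{s,t}|\le R\}}\min\Big(1,\sup_{t\in I}|X_{s,t}-Y_t|\Big)\bar\rho\,dx\le CR^d|\log\delta|^{-\theta}.\tag{7}$$
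If $0\notin I$, every $\theta<1$ is allowed.

The constants depend only on $d,\gamma,T,G_*,\|\rho\|_\infty$, the exponents and, in (b), on $K$ and $I$.

If $\rho_0$ has a finite second moment, as in [J], the mass omitted in (7) is $O(R^{-2})$. Optimizing in $R$ gives the global rate $|\log\delta|^{-2\theta/(d+2)}$. For $\gamma\ge1$ the range of $\beta$ in (a) is sharp, because the Barenblatt pressure vanishes linearly at its front.

**Theorem 3.** Let the $G_i(p,n)$ be bounded and continuous, and let $0\le\rho_i^0\in L^1\cap L^\infty$ and $0\le n^0\in L^\infty$. For every $0<\gamma<\infty$, system (1)–(3) has a global weak solution with these data.

The same holds for $\gamma=\infty$ if $\sum\rho_i^0\le1$ and each $G_i$ is nonincreasing in $p$ and nonpositive for $p\ge p_h$, for some $p_h$.

By Theorem 1, these solutions have forward and backward flows and do not mix. I do not claim uniqueness for the coupled system, or a stability rate for $\gamma=\infty$.

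No Aronson–Bénilan estimate is used. For finite $\gamma$ we apply parabolic Calderón–Zygmund theory separately on each level $p\approx\lambda$. For $\gamma=\infty$ we show that the singular part of $\Delta p$ is carried by asymptotically flat fronts, and that particles reach these fronts only from rest. Trajectories are compared with the logarithmic functional of Crippa and De Lellis [CDL].

## 2. Reduction to a non-crossing property

We use Maniglia's extension [M] of Ambrosio's superposition principle. Suppose that finite measures $\nu_t\ge0$ solve $\partial_t\nu+\operatorname{div}(\nu b)=\nu g$, with $g$ bounded and Borel and $\iint|b|^2d\nu_t\,dt<\infty$. Then there is a finite measure $\eta$ on integral curves of $b$ such that
$$\nu_t=(e_t)_\#\Big(e^{\int_0^tg(\tau,\xi(\tau))d\tau}\eta\Big)\quad\text{for all }t.\tag{8}$$

Sections 3 and 4 prove the following property.

**(NC)** Let $\pi$ be a finite measure on pairs $(\xi,\xi')$ of curves on $I$, with admissible marginals, and let $t_0\in I$. Then $\pi$-a.e. pair with $\xi(t_0)=\xi'(t_0)$ satisfies $\xi=\xi'$.

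*Proof that (NC) implies Theorem 1.* Let $\eta$ represent $\rho$ as in (8). Its time marginals lie between $e^{-G_*T}\rho_t$ and $e^{G_*T}\rho_t$. Disintegrate $\eta$ over $e_s$ into probability measures $\eta_x$, and apply (NC) to $\int\eta_x\otimes\eta_x\,d(e_s)_\#\eta(x)$.

It follows that $\eta_x$ is a Dirac mass for $\rho_s$-a.e. $x$. Call its curve $X_{s,\cdot}(x)$. Then $\xi=X_{s,\cdot}(\xi(s))$ for $\eta$-a.e. $\xi$. Using this at two times gives the composition law, and (8) gives (5).

For (b), apply (NC) to the law of $(\xi,X_{s,\cdot}(\xi(s)))$. Its second marginal is admissible by (5).

Now let $0\le\nu\le C\rho$ solve the continuity equation with a bounded rate $g$. Its representing measure is admissible, so by (b) formula (5) holds for $\nu,g$. Since $X_{s,t}$ is a.e. invertible,
$$\frac{\nu_t}{\rho_t}\circ X_{s,t}=\frac{\nu_s}{\rho_s}\exp\int_s^t(g-G)(\tau,X_{s,\tau})\,d\tau .$$
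Taking $\nu=\rho_i$ proves (d). For (c), take $k=1+\|c\|_\infty$, $\nu=(c+k)\rho$ and $g=(f+kG)/(c+k)$, and differentiate in $t$. ∎

We will use three elementary facts about an admissible measure.

- Almost every curve has $\dot\xi\in L^2$.
- Almost every curve spends zero time in a given Lebesgue-null subset of $Q$.
- If $v,\partial_tv\in L^1_{\rm loc}$ and $\nabla v\in L^2_{\rm loc}$, then along a.e. curve $v(t,\xi(t))$ is in $W^{1,1}$, with derivative $\partial_tv+b\cdot\nabla v$. This follows by smoothing $v$, since $\rho\in L^\infty$ and $\rho b\in L^2$.

## 3. The porous medium case

### 3.1. Proof of Theorem 2(a)

Put $\omega(x)=\exp(-\sqrt{1+|x-x_0|^2})$, so that $|\nabla\omega|+|\Delta\omega|\le C\omega$.

We recall the standard scalar theory [V]. For fixed $G$ and $\rho_0$, problem (4) has exactly one solution. It is the $L^1_{\rm loc}$ limit of the classical solutions obtained by mollifying $G$ and $\rho_0$ and adding a small positive constant to $\rho_0$. Uniqueness and convergence follow by testing Kato's inequality
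$$\partial_t|\rho-\tilde\rho|\le\Delta|P-\tilde P|+|\rho G-\tilde\rho\tilde G|$$
with $\omega$.

The approximations are uniformly bounded. Each is bounded away from zero and has bounded derivatives. By lower semicontinuity, it suffices to prove (6) for them. With $F=|\nabla p|^2/p$, they satisfy
$$\partial_tp=p\,(\gamma\Delta p+F+\gamma G).\tag{9}$$

**Step 1: first-order bounds.** For $m>0$,
$$\frac d{dt}\int\omega p^m=m(1-\gamma m)\int\omega p^mF+\frac{\gamma m}{m+1}\int p^{m+1}\Delta\omega+\gamma m\int\omega p^mG .$$
Using small $m$ and the boundedness of $p$, we obtain
$$\iint_Q\omega p^mF\le C_m\qquad\text{for every }m>0.\tag{10}$$
In particular, $\iint\omega|\nabla p|^2\le C$.

The choice $m=1+1/\gamma$ gives $\iint\omega\rho|\nabla p|^2\le C\int\omega\rho_0+C\iint\omega\rho$. Passing to the limit and then integrating in $x_0$ shows that $\rho|b|^2\in L^1(Q)$.

**Step 2: higher integrability of $F$.** The integrations by parts in this step are of the kind used in [DP, D]. Fix $a$ with $\max(0,\frac1\gamma-1)<a<\frac1\gamma$. Write
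$$\langle f\rangle=\int\omega p^{a+1}f,\qquad N=D^2p(\nabla p,\nabla p)/p .$$
Let $\simeq$ denote equality up to an error bounded by $C\langle(1+\sqrt F)(|D^2p|+F)\rangle$. This covers all terms below that contain $G$ or $\nabla\omega$. By (9),
$$-\tfrac d{dt}\langle F\rangle\simeq\langle(aF+2\Delta p)(\gamma\Delta p+F)\rangle .$$
Integrating the divergences of $p^a|\nabla p|^2\nabla p$ and $p^{a+1}(D^2p\,\nabla p-\Delta p\,\nabla p)$ against $\omega$ gives
$$\langle aF^2+F\Delta p+2N\rangle\simeq0,\qquad \langle|D^2p|^2-(\Delta p)^2+(a+1)(N-F\Delta p)\rangle\simeq0 .$$
Eliminating $N$ and $F\Delta p$, we find
$$-\tfrac d{dt}\langle F\rangle\simeq\Big\langle(2\gamma-\kappa)(\Delta p)^2+\kappa|D^2p|^2+\tfrac{a(1-a\gamma)}3F^2\Big\rangle,\qquad\kappa=\frac{2(2+a\gamma)}{3(a+1)}.$$

Here $\kappa<2/(a+1)<2\gamma$. Young's inequality absorbs the errors, so $\frac d{dt}\langle F\rangle+c\langle F^2\rangle\le C$. Multiplying by $t$ and using (10) gives $\iint t\,\omega p^{a+1}F^2\le C$.

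Put $\alpha=q\beta$. The hypothesis on $\beta$ lets us choose $a$ as above and $m>0$ with $\alpha=(a+1)(q-1)+m(2-q)$. Hölder's inequality yields
$$\iint_Q\omega\,t^{q-1}p^\alpha F^q=\iint_Q\omega\,(tp^{a+1}F^2)^{q-1}(p^mF)^{2-q}\le C.\tag{11}$$

**Step 3: one pressure level.** Let $\varepsilon\in(0,1/4)$. Choose $\psi\in C_c^\infty(1-2\varepsilon,1+2\varepsilon)$ with $\psi(r)=r$ for $|r-1|\le\varepsilon$. Choose $\zeta\in C_c^\infty(B_2(x_0))$ equal to $1$ on $B_1(x_0)$.

For $\lambda>0$, set $u=\zeta\,\psi(p/\lambda)$ and $S_\lambda=\{|p/\lambda-1|\le2\varepsilon,\ x\in B_2(x_0)\}$. By (9),
$$f:=\partial_tu-\gamma p\Delta u=\zeta\tfrac p\lambda\psi'\,(F+\gamma G)-\gamma\zeta\tfrac{p^2}{\lambda^2}\psi''F-2\gamma\tfrac p\lambda\psi'\,\nabla\zeta\cdot\nabla p-\gamma p\psi\Delta\zeta .$$
Hence $|f|+\lambda|\nabla u|^2\le C_\varepsilon(1+F)1_{S_\lambda}$, uniformly in $\lambda$.

Fix $\tau\le T$. Let $\vartheta(t)$ increase from $0$ at $\tau/4$ to $1$ at $\tau/2$ and stay equal to $1$ afterwards, with $|\vartheta'|\le C/\tau$. Then $z=\vartheta u$ solves
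$$\partial_tz-\gamma\lambda\Delta z=\vartheta f+\gamma(p-\lambda)\Delta z+\vartheta'u .$$

In Duhamel's formula, estimate the first two source terms by maximal $L^q$ regularity for the heat equation [LSU]. Estimate the last one by $\|D^2e^{\gamma\lambda t\Delta}u\|_q\le C(\lambda t)^{-1/2}\|\nabla u\|_q$. With norms in $L^q((\tau/4,\tau)\times\mathbb R^d)$, this gives
$$\lambda\|D^2z\|\le C\|f\|+C_{d,q}\,\varepsilon\lambda\|D^2z\|+C\sqrt{\lambda/\tau}\,\|\nabla u\| .$$
Fix $\varepsilon$ so small that the middle term can be absorbed.

We have $\lambda D^2z=D^2p$ wherever $t>\tau/2$, $x\in B_1(x_0)$ and $|p/\lambda-1|<\varepsilon$. Raise the estimate to the power $q$ and multiply by $\lambda^\alpha\tau^{q-1}$. Sum over $\lambda\in(1+\varepsilon)^{\mathbb Z}$ and over $\tau=2^{-k}T>s$. The sets involved have bounded overlap, so
$$\int_s^T\!\!\int_{B_1(x_0)}t^{q-1}p^\alpha|D^2p|^q\le C\int_{s/4}^T\int_{B_2(x_0)}p^\alpha\Big[t^{q-1}(1+F)^q+t^{\frac q2-1}(1+F)^{\frac q2}\Big].$$

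The first term on the right is bounded by (11). The second is at most $CL(s)^{1-q/2}$, by Hölder's inequality and (10). Finally, (9) gives $H\le Cp^\beta(1+F+|D^2p|)$. This proves (6). ∎

### 3.2. Proof of Theorem 2(b) and of (NC)

Let $\pi$ be a finite measure on pairs of absolutely continuous curves on $I$ that meet at some time. Assume that the first marginal is admissible and $|\xi|\le R$. Assume also that the law of $\xi'(t)$ is at most $K\,dx$ and that $\iint|\dot\xi'-b(t,\xi')|\,dt\,d\pi\le\delta$.

Put $\mathsf d(t)=\min(1,|\xi(t)-\xi'(t)|)$. We claim that
$$\int\sup_I\mathsf d\;d\pi\le CR^d|\log\delta|^{-\theta}.\tag{12}$$
This contains (7). Letting $\delta\to0$ and then $R\to\infty$ gives (NC).

Take $\beta\in(0,1)$ small, and $q$ close enough to $1$ for (6) to apply. Put $I_*=I\cap[\delta^2T,T]$ and $L=L(\max(\min I,\delta^2T))$. Let $M$ be the spatial maximal operator with radii at most $2$. By (6), Hölder's inequality and the maximal theorem,
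$$\int_{I_*}\int_{B_{R+1}}MH\le CR^dL^{1/2}.\tag{13}$$

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\lambda\le1$, put $v_\lambda=\chi(p/\lambda)$ and $V=v_\lambda\nabla p$. The chain rule gives
$$|DV|+\lambda|\nabla v_\lambda|^2+|\partial_tv_\lambda|+|b\cdot\nabla v_\lambda|+\lambda^{-1}|\nabla p|^21_{\{p<2\lambda\}}\le C\lambda^{-\beta}H.\tag{14}$$

**Few curves approach the vacuum.** Let $\mathcal B$ be the set of pairs for which $p(t,\xi(t))<2\lambda$ on a subset of $I_*$ of positive measure. On $\mathcal B$,
$$1\le\frac1{|I_*|}\int_{I_*}\big(1-v_{2\lambda}(t,\xi)\big)dt+\int_{I_*}\Big|\frac d{dt}v_{2\lambda}(t,\xi)\Big|dt .$$
Both integrands vanish unless $\rho\le(4\lambda)^{1/\gamma}$. Admissibility, (13) and (14) therefore give
$$\pi(\mathcal B)\le CR^dL^{1/2}\lambda^{1/\gamma-\beta}.$$

**The remaining curves.** If $p(x)\ge2\lambda$, then
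$$\nabla p(x)-\nabla p(y)=V(x)-V(y)-(v_\lambda(x)-v_\lambda(y))\nabla p(y),$$
and the last term vanishes unless $p(y)<2\lambda$. This adapts a splitting used in [J].

For Sobolev $g$ and $|x-y|\le1$, one has $|g(x)-g(y)|\le C|x-y|(M|Dg|(x)+M|Dg|(y))$ outside a null set. Apply this to $V$ and $v_\lambda$. Young's inequality, $(Mg)^2\le M(g^2)$ and (14) then give
$$|b(x)-b(y)|\le C\lambda^{-\beta}|x-y|\,(MH(x)+MH(y)).$$

Now integrate $|\frac d{dt}\log(1+\mathsf d/\delta)|$ over $I$ and over $\mathcal B^c$. There are three contributions.

- The defect $\dot\xi'-b(t,\xi')$ contributes at most $1$.
- The times in $I\setminus I_*$ contribute at most $C\delta^{-1}\int_0^{\delta^2T}\!\int_{B_{R+1}}|b|\le CR^d$, by (10).
- The times in $I_*$ contribute at most $CR^dL^{1/2}\lambda^{-\beta}$, by (13).

By concavity, $\mathsf d\le\log(1+\mathsf d/\delta)/|\log\delta|$. Therefore
$$\int\sup_I\mathsf d\;d\pi\le CR^dL^{1/2}\lambda^{-\beta}\big(\lambda^{1/\gamma}+|\log\delta|^{-1}\big).$$
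The choice $\lambda=|\log\delta|^{-\gamma}$ gives the bound $CR^dL^{1/2}|\log\delta|^{\gamma\beta-1}$. We always have $L\le C|\log\delta|$, and $L\le C$ if $0\notin I$. Since $\beta$ is arbitrarily small, (12) follows. ∎

## 4. The Hele-Shaw case

Throughout this section $\gamma=\infty$.

### 4.1. The structure of $\Delta p$

We use the Baiocchi transform started at arbitrary times; compare [GKM]. Put
$$w_s(t,x)=\int_s^tp(\tau,x)\,d\tau,\qquad f_t=\rho_t-\int_0^t\rho G\,d\tau .$$
Then $\Delta w_s(t)=f_t-f_s$ is uniformly bounded. So $w_s(t)\in W^{2,q}_{\rm loc}$ for every finite $q$, and $w_s,\nabla w_s$ are jointly continuous.

Since $w_s\ge0$, Harnack's inequality and the gradient estimate give $|\nabla w_s|\le C(w_s/r+r)$ for all $r>0$. Hence
$$|\nabla w_s|\le C_0\sqrt{w_s}.\tag{15}$$

For rational $s\in(0,T)$, define
$$Z_s=\{(t,x):t>s,\ w_s(t,x)=0\},\qquad \tau_s(x)=\max\{t\in[s,T]:w_s(t,x)=0\}.$$
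Let $Z=\bigcup_sZ_s$. The time slice $Z_s(t)=\{\tau_s\ge t\}$ is closed. Both $p$ and $\nabla p$ vanish a.e. on $Z$.

**Lemma 4.** For a.e. $t$, $\sigma_t=\Delta p(t)$ is a measure with total variation bounded uniformly in $t$, and
$$\sigma_t=-G1_{\{\rho=1\}}+\mu_t,\qquad \mu:=\mu_t\,dt=\Big(\sum_t a(t,x)\,\delta_t\Big)dx .$$
Here $a(t,x)\in(0,1]$ are the jumps of $\rho(\cdot,x)$, and each jump ends at the value $1$.

The measure $\mu$ is concentrated on $Z$, and $t=\tau_s(x)$ for $\mu$-a.e. $(t,x)\in Z_s$. Moreover, $G1_{\{\rho=1\}}=0$ a.e. on $Z$.

*Proof.* Let $t$ be a Lebesgue time of $p$ in $H^1$ with $p(t)(1-\rho_t)=0$. On $\{p(t)>0\}$ we have $\rho_t=1\ge\rho_{t-h}$, so $h^{-1}\Delta w_{t-h}(t)\ge-G_*$ there.

Test this with $\varphi\min(p(t)/\varepsilon,1)$, where $0\le\varphi\in C_c^\infty$. Let $h\to0$, drop the nonnegative term containing $|\nabla p|^2$, and let $\varepsilon\to0$. The result is $\sigma_t\ge-G_*\rho_t$.

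Since $|\{p(t)>0\}|\le\|\rho_t\|_1$, we have $p(t)\in L^1$. Testing with cutoffs $\varphi(x/R)$ shows that $\sigma_t$ has total mass zero and $\|\sigma_t\|\le2G_*\|\rho_t\|_1$.

It follows that $\partial_t\rho\ge-2G_*$. So for a.e. $x$ the function $\rho_t(x)+2G_*t$ is nondecreasing along rational times. Let $\rho^-\le\rho^+$ be the resulting one-sided limits of $\rho$. Since $\Delta w=0$ a.e. on $\{w=0\}$, for a.e. $x$ and all rational $s<s'$ we have
$$w_s(s',x)=0\ \Longrightarrow\ f_{s'}(x)=f_s(x).\tag{16}$$

Fix a typical $x$. The set $\{t:\rho^+(t,x)<1\}$ is open, and $p(\cdot,x)=0$ a.e. on it. By (16), $f(\cdot,x)$ is locally constant there.

On $\{\rho^-=\rho^+=1\}$ the measure $D_t\rho$ vanishes, because the diffuse derivative of a BV function does not charge a level set [AFP, Prop. 3.92]. The remaining times are jumps ending at $1$. Since $\partial_tf=\sigma_t\,dt$, the decomposition follows.

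Just before a jump time $t$ we have $\rho<1$, so $(t,x)\in Z$. Finally, (16) shows that $f(\cdot,x)$ is constant on $(s,\tau_s(x))$. That interval therefore contains no jump, and $G1_{\{\rho=1\}}=0$ a.e. on it. ∎

The two formulas for $\mu$ show that it charges neither null sets of times nor null sets of positions. We use both facts next.

### 4.2. Almost every front is flat

**Proposition 5.** For a.e. $t$, the measure $\mu_t$ is singular, and the following holds at $\mu_t$-a.e. $z$, for every rational $s$ with $(t,z)\in Z_s$.

Put $a=a(t,z)$ and $m(r)=\mu_t(B_r(z))$. Every sequence $r\to0$ has a subsequence along which, for some unit vector $e$,
$$\frac{w_s(t,z+ry)}{r^2}\to\frac a2(y\cdot e)_+^2\ \text{ in }C^1_{\rm loc},\qquad \frac{p(t,z+ry)}{r^{2-d}m(r)}\to c_d\,(y\cdot e)_+\ \text{ in }W^{1,1}_{\rm loc},$$
where $c_d>0$ depends only on $d$.

*Proof.* **Step 1: typical points.** For any measurable function $\tau$, the set $\{\tau\ge\tau(z)\}$ has positive upper density at a.e. $z$. Indeed, suppose it had density zero at every $z$ in a set $E$ with $0<|E|<\infty$. By dominated convergence,
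$$\iint_{E\times E}1_{\{|y-z|<r,\ \tau(y)\ge\tau(z)\}}\,dy\,dz=o(|B_r|).$$
By symmetry this integral is at least $(\frac12+o(1))|E||B_r|$, a contradiction.

Apply this to each $\pm\tau_s$, and discard the countably many $t$ for which some $\{\tau_s=t\}$ has positive measure. By Lemma 4, we may assume the following.

1. The set $Z_s(t)$ has neither density $0$ nor density $1$ at $z$.
2. The point $z$ is a Lebesgue point of $\rho_{s'}$ for every rational $s'$.
3. The point $z$ is a density point of every set $Z_s(s')$ that contains it, for rational $s'$.

**Step 2: blow-ups solve the obstacle problem.** Write $w=w_s(t,\cdot)$, and take a rational $s'\in(s,t)$. Consider a typical $y\in Z_s(s')$ with $w(y)>0$.

By (16), $f_{s'}(y)=f_s(y)$. Also, $\rho(\cdot,y)$ reaches $1$ during $(s',t)$, so $\rho_t(y)\ge1-2G_*(t-s')$. Hence
$$|\Delta w(y)-(1-\rho_{s'}(y))|\le3G_*(t-s').$$
Use properties 2 and 3, and then let $s'\uparrow t$, so that $1-\rho_{s'}(z)\to a$. We obtain
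$$r^{-d}\int_{B_r(z)}|\Delta w-a1_{\{w>0\}}|\to0 .$$

By (15), $w_r(y)=r^{-2}w(z+ry)\le C|y|^2$. These functions are bounded in $W^{2,q}_{\rm loc}$ and precompact in $C^1_{\rm loc}$. Every limit $W$ satisfies
$$\Delta W=a1_{\{W>0\}},\qquad0\le W\le C|y|^2.\tag{17}$$
Comparing Laplacians also shows that $1_{\{w_r>0\}}\rightharpoonup1_{\{W>0\}}$.

**Step 3: all blow-ups are half-space solutions.** We use two classical facts about (17), due to Weiss [W] and Caffarelli [C]. Put $W_R(y)=R^{-2}W(Ry)$ and
$$\mathcal E(W)=\int_{B_1}(|\nabla W|^2+2aW)-2\int_{\partial B_1}W^2 .$$

- The function $R\mapsto\mathcal E(W_R)$ is nondecreasing, and it is constant only if $W$ is $2$-homogeneous.
- The homogeneous solutions are $0$, the functions $\frac a2(y\cdot e)_+^2$, and the nonnegative quadratic forms with Laplacian $a$. Their energies are $0$, $\mathcal E_0$ and $2\mathcal E_0$ respectively, where $\mathcal E_0>0$.

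We claim that $\mathcal E(w_r)$ converges as $r\to0$. If not, choose $l'<l$ strictly between its lower and upper limits, with $l\notin\{0,\mathcal E_0,2\mathcal E_0\}$. By continuity there are $r_k<R_k\to0$ with
$$\mathcal E(w_{r_k})=l,\qquad \mathcal E(w_{R_k})\le l',\qquad \mathcal E(w_r)\le l\ \text{ for }r\in[r_k,R_k].$$

Let $W$ be a limit of $w_{r_k}$. A bounded subsequence of $R_k/r_k$ would contradict monotonicity for $W$. So $R_k/r_k\to\infty$, and $\mathcal E(W_R)=l$ for all $R\ge1$. A limit of $W_R$ as $R\to\infty$ is then homogeneous with energy $l$, which is impossible.

Thus all blow-ups are homogeneous and of the same type. For the three types, $Z_s(t)$ has density $1$, $\frac12$ and $0$ at $z$, respectively. Property 1 leaves only the half-space solutions.

The points where one of the sets $Z_s(t)$ has density $\frac12$ form a null set, so $\mu_t$ is singular. By Besicovitch differentiation, we may also assume that
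$$m(r)/r^d\to\infty,\qquad \mu_t(B_r(z)\setminus Z_s(t))=o(m(r)).\tag{18}$$

**Step 4: the pressure.** Let $A(r)$ be the average of $p(t)$ on $B_r(z)$. Testing $\Delta p$ with a cutoff gives $m(r/2)\le C(r^{d-2}A(r)+r^d)$. Hence $A(r)/r^2\to\infty$.

Put $u_r(y)=p(t,z+ry)/A(r)$. Its Laplacian is a nonnegative measure plus a function tending uniformly to zero. So on any open set where $u_r$ is bounded in $L^1_{\rm loc}$, these measures are locally bounded and $u_r$ is precompact in $W^{1,1}_{\rm loc}$. In particular this holds on $B_1$.

Take a joint limit $(U,\frac a2(y\cdot e)_+^2)$ of $(u_r,w_r)$. The function $U$ is nonnegative and subharmonic, hence in $H^1_{\rm loc}$. It vanishes on $\{y\cdot e<0\}$, because $u_r=0$ a.e. on $\{w_r=0\}$ and by the last statement of Step 2. It is harmonic on $\{y\cdot e>0\}$ by (18).

Odd reflection and the boundary Harnack inequality give
$$U=c\,(y\cdot e)_+(1+O(|y|))\quad\text{in }B_{1/2},$$
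with $c\ge0$ and a dimensional constant in the error. So we can fix $\vartheta=\vartheta(d)<1/2$ such that, if $U\not\equiv0$, its average on $B_{\vartheta^2}$ is strictly larger than $\vartheta^2$ times its average on $B_\vartheta$.

Call $r$ *good* if $A(\vartheta r)\ge\vartheta^2A(r)$. There are arbitrarily small good radii, because $A(r)/r^2\to\infty$. Limits along good radii are nonzero. By compactness and the choice of $\vartheta$, if $r$ is good and small enough, then $\vartheta r$ is good.

Thus all radii $\vartheta^kr_0$ are good, for some $r_0$. This gives $A(Rr)\le CR^2A(r)$ whenever $R\ge1$ and $Rr\le r_0$. Consequently $u_r$ is bounded in $L^1_{\rm loc}(\mathbb R^d)$.

Its limits are nonnegative, harmonic in a half-space, and zero on the complement. They are therefore multiples of $(y\cdot e)_+$, and the multiple is fixed by having average $1$ on $B_1$. Finally, $r^{2-d}m(r)/A(r)\to\Delta U(B_1)$, which is a positive dimensional constant. ∎

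### 4.3. Weak-type tools

The approach in this subsection follows Bouchut and Crippa [BC]. Let $\Gamma$ be the fundamental solution of $\Delta$. By Liouville's theorem, $\nabla p(t)=\nabla\Gamma*\sigma_t$.

Let $\phi_r$ be a radial mollifier supported in $B_r$, and put $K_r=D^2(\Gamma*\phi_r)$. For a finite measure $\sigma$, let $M\sigma$ be the Hardy–Littlewood maximal function of $|\sigma|$, and put
$$\mathcal M\sigma(x)=M\sigma(x)+\sup_{r>0}\Big|\int_{|x-y|>r}D^2\Gamma(x-y)\,d\sigma(y)\Big| .$$
This operator is bounded on $L^2$ and maps finite measures to weak $L^1$ [S].

Outside $B_r$ we have $\Gamma*\phi_r=\Gamma$. Comparing kernels therefore gives
$$|\nabla\Gamma*(\sigma-\phi_r*\sigma)(x)|\le CrM\sigma(x),\qquad \sup_{|y-x|\le r}|K_{\theta r}*\sigma(y)|\le C_\theta\mathcal M\sigma(x)\tag{19}$$
for $0<\theta\le1$. In the first estimate, the kernel is bounded by $C|\cdot|^{1-d}1_{B_r}$. In the second, it differs from the kernel centred at $x$ and truncated at radius $4r$ by at most $C_\theta r(r+|x-\cdot|)^{-d-1}$. Taking $r=|x-y|$ gives
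$$|\nabla\Gamma*\sigma(x)-\nabla\Gamma*\sigma(y)|\le C|x-y|\,(\mathcal M\sigma(x)+\mathcal M\sigma(y)).\tag{20}$$

Write $[h]=\limsup_{\lambda\to\infty}\lambda|\{h>\lambda\}|$. Since $G1_{\{\rho=1\}}\in L^2$, every Borel set $E$ satisfies
$$[\mathcal M(\sigma_t-\mu_t|_E)]\le C\mu_t(E^c).\tag{21}$$

**Lemma 6.** Let $\pi$ have admissible marginals with constant $K$. Let $h\ge0$ be Borel, with $h(t)$ uniformly bounded in weak $L^1$. Consider the pairs for which there are $t_0,t_1\in I$, in either order, and $C'<\infty$, all depending on the pair, such that:

- $\xi(t_0)=\xi'(t_0)$ and $\xi(t_1)\ne\xi'(t_1)$;
- going from $t_0$ to $t_1$, the distance $|\xi-\xi'|$ grows at rate at most $(h(t,\xi)+h(t,\xi')+C')|\xi-\xi'|$.

These pairs lie in a set of $\pi$-measure at most $4K\int_I[h(t)]\,dt$.

*Proof.* Put $g=|\dot\xi|+|\dot\xi'|\in L^2(I)$ and $h_\delta=\min(h,\delta^{-2})$. The growth rate of $\log(\delta+|\xi-\xi'|)$ is at most $h(t,\xi)+h(t,\xi')+C'$. It is also at most $g/\delta\le\delta^{-2}+g^2$. Hence it is at most $h_\delta(t,\xi)+h_\delta(t,\xi')+C'+g^2$.

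For the pairs in question, it follows that
$$\liminf_{\delta\to0}\frac1{|\log\delta|}\int_I\big(h_\delta(t,\xi)+h_\delta(t,\xi')\big)dt\ge1 .$$
By the layer-cake formula, $|\log\delta|^{-1}\int_{B_R}h_\delta(t)$ is uniformly bounded and has upper limit at most $2[h(t)]$. Apply Fatou's lemma on the pairs contained in $B_R$, and let $R\to\infty$. ∎

### 4.4. Trajectories do not branch

The blow-ups of the pressure are convex, so $b$ is asymptotically contracting at the front. We now make this quantitative.

Fix $\theta\in(0,1)$. For a symmetric matrix $S$, let $S_-$ denote the negative part of its least eigenvalue. Define
$$N_r(t,x)=\sup_{|y-x|\le r}\big(K_{\theta r}*\sigma_t(y)\big)_-,\qquad N=\sup_{r>0}N_r\le C_\theta\mathcal M\sigma_t .$$

**Lemma 7.** $[N(t)]=0$ for a.e. $t$.

*Proof.* Let $\varepsilon>0$. Note that $K_{\theta r}*\sigma_t=D^2(p*\phi_{\theta r})$, and that $(y\cdot e)_+$ is convex. By Proposition 5 and Egorov's theorem, there are a compact set $E$ with $\mu_t(E^c)<\varepsilon$ and $r_0>0$ such that
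$$\sup_{|y-z|\le5r}\big(K_{\theta r}*\sigma_t(y)\big)_-\le\varepsilon r^{-d}\mu_t(B_r(z))\qquad(z\in E,\ r\le r_0).$$

Put $\sigma'=\sigma_t-\mu_t|_E$. We claim that
$$N\le C(\theta r_0)^{-d}+C\varepsilon M\mu_t+C_\theta\mathcal M\sigma'.\tag{22}$$
This is clear if $E$ is empty. Otherwise fix $x$ and let $\varrho=\operatorname{dist}(x,E)/4$.

- If $r\ge r_0$, then $N_r(x)\le C(\theta r_0)^{-d}$.
- If $\varrho\le r\le r_0$, use a point $z\in E$ nearest to $x$. This gives $N_r(x)\le C\varepsilon M\mu_t(x)$.
- If $r<\varrho$, the kernel $K_{\theta r}-K_{\theta\varrho}$ is supported in $B_\varrho$. For $|y-x|\le r$, its convolution with $\sigma_t$ at $y$ therefore equals its convolution with $\sigma'$. By (19), $N_r(x)\le N_\varrho(x)+C_\theta\mathcal M\sigma'(x)$.

This proves (22). By (21), $[N(t)]\le C_\theta\varepsilon$, and $\varepsilon$ is arbitrary. ∎

Given $x,y$, put $r=|x-y|$ and compare $\nabla p$ with $\nabla p*\phi_{\theta r}$ using (19). We get
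$$(b(x)-b(y))\cdot(x-y)\le(h(x)+h(y))|x-y|^2,\qquad h=N+C\theta M\sigma_t .$$
By Lemma 7, $[h(t)]\le C\theta$, with $C$ independent of $\theta$. By Lemma 6, the pairs that meet and later separate have measure at most $C\theta$. Letting $\theta\to0$ proves the forward half of (NC).

### 4.5. Trajectories do not merge

**Lemma 8.** For an admissible measure on $I$, almost every curve has the following property. Whenever $(t_0,\xi(t_0))\in Z_s$, the curve is constant on $I\cap[s,t_0]$.

*Proof.* Fix $s$ and write $w=w_s$. Along a.e. curve, $\frac d{dt}w=p-\nabla w\cdot\nabla p$. Put
$$j_r=r^{-2}1_{\{0<w<r^2\}}(\nabla w\cdot\nabla p-p)_+ .$$
If $w(t,\xi(t))$ passes from a positive value to zero, then $\int j_r(t,\xi(t))\,dt\ge1$ for all small $r$.

We will show that $\iint j_r\to0$. By Fatou's lemma, almost no curve then makes such a passage. A curve that is in $Z_s$ at time $t_0$ has therefore been in $Z_s$ throughout $I\cap(s,t_0]$. Since $b=0$ a.e. on $Z_s$, the lemma follows.

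**A uniform bound.** Fix a typical $t$ and put $\Lambda=1+C_0d$. On $B_{\Lambda r}(x)$, write $p=v+u$, where $v\ge0$ is harmonic and $u\in H^1_0$. Green's function estimates give
$$\|u\|_1+r\|\nabla u\|_1\le Cr^2|\sigma_t|(B_{\Lambda r}(x)).$$

The gradient estimate for nonnegative harmonic functions gives $C_0r|\nabla v|\le v$ on $B_r(x)$. By (15), it follows that $r^2j_r\le C_0r|\nabla u|+|u|$ there. Thus $\int_{B_r(x)}j_r\le C|\sigma_t|(B_{\Lambda r}(x))$. Averaging over $x$ gives, for every Borel set $S$,
$$\int_Sj_r\le C|\sigma_t|\big(\{\operatorname{dist}(\cdot,S)<(\Lambda+1)r\}\big).\tag{23}$$
In particular $\int j_r(t)\le C$. So it suffices to prove that $\int j_r(t)\to0$ for a.e. $t$.

**The limit.** For the two blow-ups $W,U$ in Proposition 5,
$$\nabla W\cdot\nabla U-U=(a-1)\,c_d\,(y\cdot e)_+\le0 .$$
Hence $\int_{B_{(\Lambda+4)r}(z)}j_r=o(\mu_t(B_r(z)))$ for $\mu_t$-a.e. $z\in Z_s(t)$. By Egorov's theorem, this holds uniformly on a compact set $E\subset Z_s(t)$ with $\mu_t(Z_s(t)\setminus E)<\varepsilon$.

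Sum over a maximal $2r$-separated subset of $E$. The balls $B_r(z)$ are disjoint, so the integral of $j_r$ over the $(\Lambda+2)r$-neighbourhood of $E$ tends to zero.

By (23) and (15), the integral over the rest of $\{w<r^2\}$ is at most $C|\sigma_t|(\{w\le Cr^2\}\setminus E)$. This tends to $C|\sigma_t|(Z_s(t)\setminus E)$. By Lemma 4, $|\sigma_t|=\mu_t$ on $Z_s(t)$, so the limit is at most $C\varepsilon$. ∎

We can now prove the backward half of (NC). Choose a compact set $E\subset Z$ in space-time with $\mu(E^c)<\varepsilon$, and let $E_t$ be its slices.

Consider a typical pair that is distinct at time $t_1$ and first meets afterwards at time $t_0$. By Lemma 8, $(t_0,\xi(t_0))\notin Z$. Otherwise both curves would already be at rest at that point just before $t_0$.

So the meeting point has positive distance from $E$. Near it, $\nabla\Gamma*(\mu_t|_{E_t})$ is Lipschitz in space, uniformly in time. Move $t_1$ close to $t_0$. By (20), the pair then satisfies the conditions of Lemma 6 with
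$$h=C\mathcal M(\sigma_t-\mu_t|_{E_t}).$$
By (21), such pairs have measure at most $C\mu(E^c)\le C\varepsilon$. Letting $\varepsilon\to0$ completes the proof of (NC), and hence of Theorem 1. ∎

## 5. Proof of Theorem 3

We obtain strong convergence of pressure gradients from the energy identity, as in [PX, LX, J2, D]. For finite $\gamma$, put $\mathcal P(\rho)=\frac{\gamma\rho^{\gamma+2}}{(\gamma+1)(\gamma+2)}$. Testing (4) with $P$ gives
$$\int\mathcal P(\rho_T)+\iint|\nabla P|^2=\int\mathcal P(\rho_0)+\iint P\rho G.\tag{24}$$
All families of densities below satisfy $P\le C\rho$. Testing (4) with cutoffs at infinity shows that they are tight.

### Finite $\gamma$

Let $|G_i|\le G_*$ with $G_*>0$, and put $T=\log2/(3G_*)$. This time does not depend on the data, so it suffices to solve on $[0,T]$ and iterate.

Let $\mathcal K$ be the set of $(G,m)\in L^\infty(Q)^2$ with
$$|G|\le2G_*,\qquad 0\le m\le2e^{2G_*T}\|\rho^0\|_\infty\max_ik_i .$$
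It is convex, and compact and metrizable in the weak-* topology.

Given $(G,m)\in\mathcal K$, solve (4) and $\partial_tn-D\Delta n=-mn$. Using Theorem 1, define
$$\rho_i(t)=(X_{0,t})_\#\Big(\rho_i^0\exp\int_0^tG_i(p,n)(\tau,X_{0,\tau})\,d\tau\Big).$$
Then $\sum\rho_i\le e^{3G_*T}\rho=2\rho$. So the convex set
$$\Phi(G,m)=\Big\{(G',m')\in\mathcal K:\ \rho G'=\sum\rho_iG_i(p,n),\ \ m'=\sum k_i\rho_i\Big\}$$
is nonempty.

We check that $\Phi$ has closed graph. Let $(G^k,m^k)\rightharpoonup(G,m)$. By (24), Aubin–Lions compactness and scalar uniqueness, $\rho^k\to\rho$ in $L^1(Q)$. Likewise $n^k\to n$ in $L^1_{\rm loc}$. Comparing (24) for $\rho^k$ and $\rho$, with lower semicontinuity at time $T$, gives $\nabla P^k\to\nabla P$ in $L^2$.

Let $c_i$ be a weak-* limit of $\rho_i^k/\rho^k\in[0,2]$, where the ratio is set to zero in vacuum. Then $c_i\rho$ solves the same linear equation as $\rho_i$, with the same data. By §2 it equals $\rho_i$. Hence $\rho_i^k\rightharpoonup\rho_i$, and the graph is closed.

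The Kakutani–Fan–Glicksberg theorem gives a fixed point. At a fixed point, $\sum\rho_i-\rho$ solves the continuity equation with zero source and zero data. It vanishes by Theorem 1(c), so we have a solution of (1)–(3).

### The case $\gamma=\infty$

Take the solutions just constructed, with the same data, and let $\gamma\to\infty$. Testing (4) with $(P-\frac\gamma{\gamma+1}\max(1,p_h))_+$ shows that $p_\gamma\le\max(1,p_h)$. Hence $P_\gamma-p_\gamma\to0$ and $P_\gamma(1-\rho_\gamma)\to0$ uniformly. By (24), $P_\gamma$ is bounded in $L^2(0,T;H^1)$.

Along a diagonal subsequence, for every $T$, we have $P_\gamma\rightharpoonup p$, $\rho_{i,\gamma}\rightharpoonup\rho_i$ and $n_\gamma\to n$ a.e. Also $\rho\le1$. Denote weak limits by bars.

The derivatives $\partial_t\rho_{i,\gamma}$ are bounded in $L^2(0,T;H^{-1})$. So Lions' product lemma [L, Lemma 5.1] gives
$$\rho_{i,\gamma}\Psi(P_\gamma,n)\rightharpoonup\rho_i\,\overline{\Psi(P_\gamma,n)}\qquad\text{for every continuous }\Psi .$$
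It follows that $p(1-\rho)=0$, and that (4) holds with $\rho G=\sum\rho_i\overline{G_i}$.

Test the equation for $h^{-1}w_t(t+h)$ with $p(t)$. Since $p(t)(\rho_{t+h}-\rho_t)\le0$, letting $h\to0$ gives $\int p\rho G\le\int|\nabla p|^2$ for a.e. $t$. Monotonicity of $G_i$ gives $\overline{PG_i}\le p\,\overline{G_i}$. Therefore, by (24),
$$\limsup\iint|\nabla P_\gamma|^2\le\sum_i\iint\rho_i\overline{PG_i}\le\iint p\rho G\le\iint|\nabla p|^2 .$$

Thus $\nabla P_\gamma\to\nabla p$ in $L^2$, and $P_\gamma\to p$ in $L^2$ by Nash's inequality. In particular $\overline{G_i}=G_i(p,n)$.

On $\{p>0\}$ we have $\rho_\gamma\to1$ in measure, and $\nabla p=0$ a.e. elsewhere. So the fluxes $(\rho_{i,\gamma}/\rho_\gamma)\nabla P_\gamma$ converge weakly to $\rho_i\nabla p$. The limit solves (1)–(3). ∎
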